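\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sparse control in high dimension: a short proof]{A short proof of the sparse controllability of alignment models in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bongini, Fornasier, Junge, and Scharf showed that a high-dimensional Cucker--Smale system can be driven to consensus by acting on one agent at a time, this agent being selected in a low-dimensional Johnson--Lindenstrauss copy of the system. We give a short and elementary proof of their theorem, under their hypotheses and with the same or better constants. The point is that no rate of decay is needed in high dimension: it is enough that the disagreement does not increase there. We also replace their construction of the random matrix, which samples all possible controlled trajectories, by the embedding of one fixed subspace.
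\end{abstract}

\maketitle

\section*{Introduction}

When each member of a group is described by a very large number of parameters, it can be expensive even to decide whom to influence, and one would like to take this decision on a compressed copy of the group. Bongini, Fornasier, Junge, and Scharf \cite{BFJS} proved that for alignment models a random linear compression is good enough. In this paper we give a short proof of their theorem, guided by the following

\medskip
\noindent{\bf Principle.} \emph{The low-dimensional copy alone determines how long the control acts. Of the high-dimensional system we need to know only that the control does it no harm and that its projection stays close to the copy.}
\medskip

The models in question go back to Cucker and Smale \cite{CS}. In the presence of a control $u$, the states $x_i\in\R^d$ and the consensus parameters $v_i\in\R^d$ of $N$ agents obey
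\begin{equation}\label{eq:CS}
\left\{
\begin{aligned}
\dot x_i&=v_i,\\
\dot v_i&=\frac1N\sum_{j=1}^N a(\|x_i-x_j\|)(v_j-v_i)+u_i,\qquad i=1,\dots,N,
\end{aligned}
\right.
\end{equation}
where $a$ is a positive, non-increasing Lipschitz function. Let $X$ and $V$ be the variances of the $x_i$ and of the $v_i$, and set
\[
\gamma(X):=\int_{\sqrt X}^\infty a\bigl(\sqrt{2N}\,r\bigr)\,dr .
\]
The states with $\sqrt V\le\gamma(X)$ form the \emph{consensus region}. The following result explains the name; our proofs do not use it.

\begin{Theorem}[\cite{HHK}, see also {\cite[Proposition 1]{CFPT}}]
If $u=0$ and $\sqrt{V(0)}\le\gamma(X(0))$, then $V(t)\to0$ as $t\to\infty$.
\end{Theorem}

Caponigro, Fornasier, Piccoli, and Tr\'elat \cite{CFPT} showed that any initial state can be brought into this region by a \emph{sparse} feedback, which acts only on the agent whose consensus parameter is farthest from the mean; see \cite{BF} for a survey. In another direction, Fornasier, Ha\v{s}kovec, and Vyb\'{\i}ral \cite{FHV} applied Johnson--Lindenstrauss embeddings $M\in\R^{k\times d}$ \cite{JL} to uncontrolled particle systems. They proved that the $k$-dimensional solution $(y,w)$ starting from $(Mx(0),Mv(0))$ approximates $(Mx,Mv)$ on bounded time intervals. The main result of \cite{BFJS} joins these two lines of work. Informally, it says the following.

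\begin{Theorem}[\cite{BFJS}]
At each sampling time, select the agent farthest from consensus in dimension $k$, and control it in both systems. Stop when the variance $W$ of the $w_i$ reaches an explicit threshold. If the sampling step and the distortion of $M$ are small enough, then
\begin{itemize}
\item[(a)] the control stops within an explicit time;
\item[(b)] until then, $(y,w)$ remains close to $(Mx,Mv)$;
\item[(c)] at that moment both systems are in the consensus region.
\end{itemize}
A random matrix $M$ is suitable with high probability, for a dimension $k$ independent of $d$.
\end{Theorem}

The precise statement is \cite[Theorem 4.5]{BFJS}, and the only proof we know of is the original one. Its central aim is the decay estimate $V'\le-\frac{c\theta}{N}\sqrt V$ in high dimension, where $\theta$ is the strength of the control. This requires a comparison lemma showing that the selected agent is nearly extremal in high dimension too. The lemma needs a bound on the projection error, and that bound needs an estimate of $\int\sqrt V\,dt$, which comes again from the decay of $V$. The circle is closed by a simultaneous induction on three assertions, with a second induction and a discrete Gronwall lemma for the error.

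We bypass the decay estimate. The duration of the control is bounded first, by looking at the low-dimensional system only. Over a known time span, mere monotonicity of $V$ bounds the spreading of the agents, and at the end $V$ is small because $W$ is. Thus the comparison lemma, the integral estimate, and the simultaneous induction all disappear. We also measure the error by its running maximum, so that sampling causes no difficulty and one application of the classical Gronwall lemma suffices.

Several ingredients are inherited. The computation of $V'$ is that of \cite{CFPT,BFJS}, and the splitting of the interaction error in the maximum norm is that of \cite[Section 3.1]{FHV}. The observation that a small error keeps the selected agent away from the mean comes from \cite[Proposition 4.4]{BFJS}. To find $M$ we use that the relative motion stays in the span of the relative initial data. This is a classical fact for the $N$-body problem, see \cite{AC} and \cite[Section 5.1]{MY}, and we combine it with a standard net argument \cite{BDDW,Ver}.

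Sections \ref{sec:model} and \ref{sec:JL} fix the notation and contain one short lemma each. The main theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:matrix}, which that proof does not need, shows that random matrices satisfy its hypotheses.

\section{The Cucker--Smale model with sparse controls}\label{sec:model}

We denote by $\|\cdot\|$ the Euclidean norm and by $L_a$ the Lipschitz constant of $a$. We assume that $a$ is integrable, since otherwise every state lies in the consensus region. Then $\gamma$ is finite, positive, and decreasing. Everything in this section applies in any dimension.

For $z=(z_1,\dots,z_N)\in(\R^d)^N$ we write $z_{ij}:=z_i-z_j$ and $z_i^\perp:=z_i-\frac1N\sum_jz_j$, and we define the seminorm $\sigma$ by
\[
\sigma(z)^2:=\frac1N\sum_{i}\|z_i^\perp\|^2=\frac1{N^2}\sum_{i<j}\|z_{ij}\|^2 .
\]
Thus $X=\sigma(x)^2$ and $V=\sigma(v)^2$. By the Cauchy--Schwarz inequality, the two expressions for $\sigma$ give, respectively,
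\begin{equation}\label{eq:elem}
\|z_{ij}\|\le\sqrt{2N}\,\sigma(z),\qquad \frac1N\sum_{j}\|z_{ij}\|\le\sqrt N\,\sigma(z).
\end{equation}

\begin{Definition}\label{def:sparse}
Fix $\theta>0$ and $\tau>0$, and let $t_n:=n\tau$. In system \eqref{eq:CS}, \emph{agent $i$ is controlled at step $n$} if, for $t\in[t_n,t_{n+1})$,
\[
u_i(t)=-\theta\,\frac{v_i^\perp(t_n)}{\|v_i^\perp(t_n)\|},\qquad u_j(t)=0\quad\text{for } j\ne i .
\]
If $v_i^\perp(t_n)=0$, we read this as $u=0$.
\end{Definition}

Such a control decreases $V$ whenever the agent is too far from the mean to overshoot it in one step.

\begin{Lemma}\label{le:descent}
Suppose that at each step $n<m$ an agent $i_n$ is controlled, and that
\[
\rho_n:=\|v_{i_n}^\perp(t_n)\|\ge2\tau\bigl(a(0)\sqrt{NV(0)}+\theta\bigr).
\]
Then $V'\le-\theta\rho_n/N$ on $(t_n,t_{n+1})$ for every $n<m$. In particular, $V$ is non-increasing on $[0,t_m]$.
\end{Lemma}

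\begin{proof}
By induction on $n$ we may assume $V(t_n)\le V(0)$. Let $\phi(t):=\langle v_{i_n}^\perp(t),v_{i_n}^\perp(t_n)\rangle/\rho_n$, so that $\phi(t_n)=\rho_n$. On $(t_n,t_{n+1})$, equations \eqref{eq:CS} and \eqref{eq:elem} give
\[
V'=-\frac1{N^2}\sum_{i,j}a(\|x_{ij}\|)\|v_{ij}\|^2-\frac{2\theta}N\phi\le-\frac{2\theta}N\phi,
\qquad
\phi'\ge-a(0)\sqrt{NV}-\theta .
\]
As long as $\phi\ge0$ we therefore have $V\le V(0)$, hence $\phi'\ge-\rho_n/(2\tau)$, hence $\phi\ge\rho_n/2$. So $\phi$ has no first zero in $[t_n,t_{n+1}]$, and $\phi\ge\rho_n/2$ on the whole interval.
\end{proof}

\section{The weak Johnson--Lindenstrauss property}\label{sec:JL}

We use the terminology of \cite{BFJS}.

\begin{Definition}
Let $\eps\in(0,1)$ and $\delta>0$. A matrix $M\in\R^{k\times d}$ has the \emph{strong Johnson--Lindenstrauss property} with parameter $\eps$ at $z\in\R^d$ if
\[
(1-\eps)\|z\|\le\|Mz\|\le(1+\eps)\|z\|.
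\]
It has the \emph{weak} property with parameters $\eps,\delta$ at $z$ if it has the strong one or if $\max\{\|z\|,\|Mz\|\}\le\delta$.
\end{Definition}

In either alternative of the weak property we have
\begin{equation}\label{eq:weak}
\bigl|\|Mz\|-\|z\|\bigr|\le\delta+\eps\|z\|,\qquad
\|z\|\le\max\Bigl\{\delta,\frac{\|Mz\|}{1-\eps}\Bigr\}.
\end{equation}

\begin{Lemma}\label{le:direction}
Let $M$ have the weak property with parameters $\eps,\delta$ at $z$, and let $\zeta\in\R^k$ satisfy $\|\zeta\|>2\delta$ and $\|\zeta-Mz\|\le\delta$. Then
\[
\|z\|>\frac\delta2\qquad\text{and}\qquad
\Bigl\|\frac{\zeta}{\|\zeta\|}-\frac{Mz}{\|z\|}\Bigr\|\le\eps+\frac{\|\zeta-Mz\|}{\delta}.
\]
\end{Lemma}

\begin{proof}
Since $\|Mz\|>\delta$, the strong property holds at $z$, and so $\|z\|>\delta/2$. Passing through the points $Mz/\|\zeta\|$ and $Mz/\|Mz\|$, we obtain
\[
\Bigl\|\frac{\zeta}{\|\zeta\|}-\frac{Mz}{\|z\|}\Bigr\|
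\le\frac{\|\zeta-Mz\|}{\|\zeta\|}+\Bigl|\frac{\|Mz\|}{\|\zeta\|}-1\Bigr|+\Bigl|1-\frac{\|Mz\|}{\|z\|}\Bigr|
\le\frac{2\|\zeta-Mz\|}{\|\zeta\|}+\eps .\qedhere
\]
\end{proof}

\section{Dimension reduction of the controlled model}\label{sec:main}

Fix $(x(0),v(0))\in(\R^d)^N\times(\R^d)^N$ and $M\in\R^{k\times d}$. Let $(x,v)$ solve \eqref{eq:CS} in $\R^d$ with control $u^h$. Let $(y,w)$ solve \eqref{eq:CS} in $\R^k$ with control $u^\ell$ and initial values $y_i(0)=Mx_i(0)$, $w_i(0)=Mv_i(0)$. We set $Y:=\sigma(y)^2$ and $W:=\sigma(w)^2$.

\begin{Definition}\label{def:control}
Given a threshold $\Delta>0$, let $T_0\in[0,\infty]$ be the first sampling time $t_n$ with $\sqrt{W(t_n)}\le2\Delta$. For $t_n<T_0$, let $i_n$ be the smallest index maximizing $\|w_i^\perp(t_n)\|$. The controls $u^\ell$ and $u^h$ are defined by requiring that, in each of the two systems, agent $i_n$ is controlled at step $n$ in the sense of Definition \ref{def:sparse}. From time $T_0$ on, both controls vanish.
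\end{Definition}

\begin{Theorem}\label{th:main}
Let $0<c\le1/3$, $C\ge6$, and $\alpha>0$. Set
\[
\overline X:=2X(0)+\frac{2N^2}{c^2\theta^2}V(0)^2,\qquad
\Delta:=\min\Bigl\{\frac{\gamma(\overline X)}C,\frac{\gamma(4\overline X)}2\Bigr\},\qquad
\hat T:=\frac{2N}\theta\bigl(2\sqrt{V(0)}-2\Delta\bigr),
\]
\[
B:=\theta+4L_aN\sqrt{V(0)}\bigl(\sqrt{2X(0)}+\alpha\bigr),\qquad
\lambda:=\max\bigl\{2a(0)+1,\,4L_a\sqrt{NV(0)}\bigr\}.
\]
Let $\tau>0$, $T:=\hat T+\tau$, and $\eps\in(0,1)$ satisfy
\begin{gather}
\tau\bigl(a(0)\sqrt{NV(0)}+\theta\bigr)\le\Delta/4,\label{eq:tau}\\
\eps BT\,e^{(\lambda+8\theta/\Delta)T}\le\Delta/2.\label{eq:eps}
\end{gather}
Let the two systems be controlled as in Definition \ref{def:control}, and assume that, for all $i,j$, the matrix $M$ has
\begin{itemize}
\item[(JL1)] the weak property with parameters $\eps$ and $\delta:=\frac\eps2(\sqrt{2X(0)}+\alpha)$ at $x_{ij}(t)$, for $0\le t\le T$;
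\item[(JL2)] the weak property with parameters $\eps$ and $\Delta$ at $v_i^\perp(t_n)$, for $0\le t_n\le T$;
\item[(JL3)] the strong property with parameter $1/2$ at $x_i^\perp(0)$ and $v_i^\perp(0)$.
\end{itemize}
Then $T_0$ is finite, and at time $T_0$ both systems are in the consensus region. Either $T_0=0$ or
\begin{equation}\label{eq:time}
T_0\le\frac{2N}\theta\bigl(\sqrt{W(0)}-2\Delta\bigr)+\tau\le T .
\end{equation}
Moreover, for all $t\in[0,T_0]$,
\begin{gather}
\max_{i,j}\|x_{ij}(t)\|\le\sqrt{2N\overline X},\qquad \max_{i,j}\|v_{ij}(t)\|\le\sqrt{2NV(0)},\label{eq:diam}\\
\max_i\|y_i(t)-Mx_i(t)\|+\max_i\|w_i(t)-Mv_i(t)\|\le\Delta/2.\label{eq:close}
\end{gather}
\end{Theorem}

\begin{proof}
By (JL3),
\begin{equation}\label{eq:init}
\sqrt{Y(0)}\le\tfrac32\sqrt{X(0)},\qquad \tfrac12\sqrt{V(0)}\le\sqrt{W(0)}\le\tfrac32\sqrt{V(0)} .
\end{equation}
If $T_0=0$, then $\sqrt{W(0)}\le2\Delta\le\gamma(Y(0))$ and $\sqrt{V(0)}\le4\Delta\le\gamma(X(0))$, while \eqref{eq:diam} and \eqref{eq:close} are clear. So let $T_0>0$. Then $2\Delta<\sqrt{W(0)}\le\frac32\sqrt{V(0)}$, and hence
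\begin{equation}\label{eq:long}
\theta T>\theta\hat T=4N\bigl(\sqrt{V(0)}-\Delta\bigr)>N\sqrt{V(0)}\ge\sqrt{NV(0)}>\Delta .
\end{equation}

\smallskip
\textit{First step: the duration of the control.}
For $t_n<T_0$, the choice of $i_n$ together with \eqref{eq:tau} and \eqref{eq:init} gives
\begin{equation}\label{eq:far}
\|w_{i_n}^\perp(t_n)\|\ge\sqrt{W(t_n)}>2\Delta\ge2\tau\bigl(a(0)\sqrt{NW(0)}+\theta\bigr).
\end{equation}
By Lemma \ref{le:descent}, $W$ is non-increasing up to time $T_0$, and $W'\le-\frac\theta N\sqrt{W(t_n)}\le-\frac\theta N\sqrt W$ on $(t_n,t_{n+1})$. Integration yields
\[
2\Delta<\sqrt{W(t_n)}\le\sqrt{W(0)}-\frac{\theta t_n}{2N}\qquad\text{whenever } t_n<T_0 .
\]
Thus $T_0$ is finite. Taking $t_n=T_0-\tau$ and using \eqref{eq:init}, we get \eqref{eq:time}.

\smallskip
\textit{Second step: the projection error.}
Let $r_i:=w_i-Mv_i$ and
\[
h(t):=\eps\sqrt{NV(0)}+\max_{0\le s\le t}\,\max_i\|r_i(s)\|,\qquad H(t):=\int_0^th(s)\,ds .
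\]
The constant term in $h$ will absorb the distortion of the growing distances $\|x_{ij}\|$. The function $h$ is continuous and non-decreasing, and
\begin{equation}\label{eq:hH}
\|r_i\|\le h,\qquad \|y_i-Mx_i\|\le H,\qquad \|w_i^\perp-Mv_i^\perp\|=\|r_i^\perp\|\le2h .
\end{equation}
Let $t_m$ be the first sampling time at which $t_m=T_0$ or $h(t_m)>\Delta/2$. We work on $[0,t_m]$, which is contained in $[0,T]$ by the first step.

For $n<m$ we have $2h(t_n)\le\Delta$. By (JL2), \eqref{eq:far}, and \eqref{eq:hH}, Lemma \ref{le:direction} applies to $z=v_{i_n}^\perp(t_n)$ and $\zeta=w_{i_n}^\perp(t_n)$, with $\Delta$ in place of $\delta$. Its first conclusion is $\|v_{i_n}^\perp(t_n)\|>\Delta/2$, so that by \eqref{eq:tau} and Lemma \ref{le:descent}
\begin{equation}\label{eq:noharm}
V(t)\le V(0)\qquad\text{for } t\le t_m .
\end{equation}
Since $h$ is non-decreasing, its second conclusion gives
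\begin{equation}\label{eq:controls}
\|u_i^\ell(t)-Mu_i^h(t)\|\le\eps\theta+\frac{2\theta}\Delta h(t)\qquad\text{for } t<t_m \text{ and all } i.
\end{equation}
Next we compare the mutual distances. By (JL1), \eqref{eq:weak}, \eqref{eq:elem}, and \eqref{eq:noharm},
\begin{equation}\label{eq:dist}
\begin{aligned}
\bigl|\|y_{ij}\|-\|x_{ij}\|\bigr|
&\le\delta+\eps\|x_{ij}\|+\|y_{ij}-Mx_{ij}\|\\
&\le\delta+\eps\|x_{ij}(0)\|+\int_0^t\bigl(\eps\|v_{ij}\|+\|r_{ij}\|\bigr)\,ds\\
&\le2\eps\sqrt N\bigl(\sqrt{2X(0)}+\alpha\bigr)+2H .
\end{aligned}
\end{equation}
Subtracting the equations of the two systems, we find
\[
\dot r_i=\frac1N\sum_j\bigl(a(\|y_{ij}\|)-a(\|x_{ij}\|)\bigr)w_{ji}+\frac1N\sum_ja(\|x_{ij}\|)\,r_{ji}+\bigl(u_i^\ell-Mu_i^h\bigr).
\]
In the first term we use \eqref{eq:dist} and $\frac1N\sum_j\|w_{ji}\|\le\sqrt{NW(0)}\le2\sqrt{NV(0)}$, which bounds it by $\eps(B-\theta)+\lambda H$. The second term is at most $2a(0)h\le(\lambda-1)h$, and the third is estimated in \eqref{eq:controls}. Altogether,
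\[
\|\dot r_i\|\le\eps B+\lambda H+\Bigl(\lambda-1+\frac{2\theta}\Delta\Bigr)h .
\]
We have $r_i(0)=0$, and $h(0)\le\eps\theta T\le\eps BT$ by \eqref{eq:long}. Integrating, taking the maxima in the definition of $h$, and adding $H=\int_0^th\,ds$, we arrive at
\[
(h+H)(t)\le2\eps BT+\Bigl(\lambda+\frac{2\theta}\Delta\Bigr)\int_0^t(h+H)\,ds .
\]
Gronwall's Lemma \ref{le:gronwall}, \eqref{eq:eps}, and \eqref{eq:long} now give, on $[0,t_m]$,
\[
h+H\le2\eps BT\,e^{(\lambda+2\theta/\Delta)T}\le\Delta\,e^{-6\theta T/\Delta}<\Delta/2 .
\]
In particular $h(t_m)<\Delta/2$, which forces $t_m=T_0$. Hence \eqref{eq:close} and \eqref{eq:noharm} hold on $[0,T_0]$.

\smallskip
\textit{Third step: the consensus region.}
By \eqref{eq:time}, \eqref{eq:init}, and $\theta\tau\le\Delta/4$, we have $T_0\le3N\sqrt{V(0)}/\theta$. On $[0,T_0]$ we know that $V\le V(0)$ and $W\le W(0)$. Since $\sigma$ is a seminorm and $c\le1/3$, it follows that
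\begin{align*}
\sqrt{X(t)}&\le\sqrt{X(0)}+T_0\sqrt{V(0)}\le\sqrt{X(0)}+\frac{3N}\theta V(0)\le\sqrt{\overline X},\\
\sqrt{Y(t)}&\le\sqrt{Y(0)}+T_0\sqrt{W(0)}\le\tfrac32\bigl(\sqrt{X(0)}+T_0\sqrt{V(0)}\bigr)\le\sqrt{4\overline X}.
\end{align*}
Together with \eqref{eq:elem}, this proves \eqref{eq:diam}. Finally, $\eps\sqrt{NV(0)}=h(0)<\Delta/2$ and \eqref{eq:long} show that $\eps<1/2$. So at time $T_0$, by (JL2), \eqref{eq:weak}, and \eqref{eq:hH},
\[
\|v_i^\perp\|\le\max\bigl\{\Delta,2\|Mv_i^\perp\|\bigr\}\le2\|w_i^\perp\|+2\Delta .
\]
Taking quadratic means over $i$ and recalling that $\sqrt{W(T_0)}\le2\Delta$, we conclude that
\[
\sqrt{V(T_0)}\le6\Delta\le\gamma(\overline X)\le\gamma(X(T_0)),\qquad
\sqrt{W(T_0)}\le2\Delta\le\gamma(4\overline X)\le\gamma(Y(T_0)).\qedhere
\]
\end{proof}

\begin{Remark}
Theorem 4.5 of \cite{BFJS} is the case $c=1/17$, $C=\sqrt{72}$, $\alpha=\sqrt2N/(c\theta)$. Condition \eqref{eq:eps} and (JL1)--(JL3) are then exactly its hypotheses. Its condition on $\tau$ has an additional term $\tau^2a(0)\theta$ on the left of \eqref{eq:tau}, and its bounds in \eqref{eq:diam} are larger by a factor $\sqrt2$. We have separated the case $T_0=0$ from \eqref{eq:time}, which is necessary because the middle term there is negative when, for instance, $V(0)=0$.
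\end{Remark}

\section{How to choose the matrix}\label{sec:matrix}

Hypotheses (JL1) and (JL2) concern a trajectory that depends on $M$ through the indices $i_n$. In \cite[Section 5]{BFJS} this dependence is handled by listing all possible sequences of indices and applying a continuous Johnson--Lindenstrauss lemma along each resulting trajectory. Neither is needed, because all the relevant vectors lie in the subspace
\[
S:=\operatorname{span}\{x_{ij}(0),\,v_{ij}(0):1\le i,j\le N\},\qquad \dim S\le2N-2,
\]
which does not depend on $M$.

\begin{Lemma}\label{le:span}
Whichever agents are controlled, $x_{ij}(t)$, $v_{ij}(t)$, $x_i^\perp(t)$, and $v_i^\perp(t)$ belong to $S$ for all $t\ge0$.
\end{Lemma}

\begin{proof}
Let $P$ be the orthogonal projection with kernel $S$, and $q_i:=Pv_i$. Suppose that $q_1(t_n)=\dots=q_N(t_n)$, as is the case for $n=0$. Then $Pu_i^h=0$ on $[t_n,t_{n+1})$, so there $q$ solves the linear system $\dot q_i=\frac1N\sum_ja(\|x_{ij}(t)\|)(q_j-q_i)$. By uniqueness, $q$ is constant on $[t_n,t_{n+1}]$. Hence $Pv_{ij}\equiv0$ by induction, and $Px_{ij}\equiv0$ by integration. Averaging over $j$ gives the other two claims.
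\end{proof}

Let $M$ have independent $\mathcal N(0,1/k)$ entries, or independent symmetric $\pm1/\sqrt k$ entries, or let it be $\sqrt{d/k}$ times a uniformly random orthogonal projection to $k\le d$ dimensions. In each case, every fixed unit vector $z$ satisfies
\begin{equation}\label{eq:tail}
\mathbb P\bigl(\bigl|\|Mz\|^2-1\bigr|>\eta\bigr)\le2e^{-k(\eta^2/4-\eta^3/6)},\qquad 0<\eta<1 .
\end{equation}
For the first distribution this is the usual $\chi^2$ tail bound; for the other two see \cite{Ach} and \cite{DG}, respectively.

\begin{Proposition}
Let $0<\eps\le1/2$, $0<p<1$, and $k\ge24\,\eps^{-2}\bigl(5N+\log(1/p)\bigr)$. Then a random matrix as above satisfies {\rm(JL1)--(JL3)} with probability at least $1-p$.
\end{Proposition}

\begin{proof}
By comparison of volumes, a maximal $\frac14$-separated subset $Z$ of the unit sphere of $S$ has at most $9^{2N-2}$ points. Let $A$ be the symmetric operator on $S$ with $\langle Az,z\rangle=\|Mz\|^2-\|z\|^2$. By \eqref{eq:tail} with $\eta=\eps/2$, we have $|\langle Az',z'\rangle|\le\eps/2$ for all $z'\in Z$, outside an event of probability at most $2\cdot9^{2N-2}e^{-k\eps^2/24}\le p$. Every unit vector $z\in S$ is within $1/4$ of some $z'\in Z$, and then
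\[
|\langle Az,z\rangle|\le|\langle Az',z'\rangle|+|\langle A(z-z'),z+z'\rangle|\le\frac\eps2+\frac{\|A\|}2 .
\]
Hence $\|A\|\le\eps$, and $M$ has the strong property with parameter $\eps$ at every point of $S$. Lemma \ref{le:span} completes the proof.
\end{proof}

\begin{Remark}
For fixed $p$, the dimension $k$ is of order $\eps^{-2}N$ and does not involve $d$. The bound in \cite[Section 5]{BFJS} contains the term $\eps^{-2}(\hat T/\tau)\log N$, and $\hat T/\tau>4N$ whenever $T_0>0$. As in \cite{BFJS}, condition \eqref{eq:eps} makes $\eps$ exponentially small in $N$. This cost arises only when $M$ is drawn without looking at the data: if the rows of $M$ form an orthonormal basis of $S$, then $k\le2N-2$ and (JL1)--(JL3) hold for every $\eps$.
\end{Remark}

\section{Appendix}

For completeness we include the form of Gronwall's lemma used above.

\begin{Lemma}\label{le:gronwall}
Let $f$ be continuous on $[0,b]$ and $\beta\ge0$. If $f(t)\le\kappa+\beta\int_0^tf(s)\,ds$ on $[0,b]$, then $f(t)\le\kappa e^{\beta t}$ on $[0,b]$.
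\end{Lemma}

\begin{proof}
The function $F(t):=\kappa+\beta\int_0^tf(s)\,ds$ satisfies $F'\le\beta F$, so $e^{-\beta t}F(t)\le F(0)=\kappa$.
\end{proof}

\end{document}
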